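\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem}{Problem}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}

\begin{document}

\title{Slightly Repeated Disks are Cover-Decomposable into Linearly Many Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $m$-fold covering of a planar set by finitely many disks, of arbitrary radii, splits into $\Omega(m)$ coverings as soon as every disk occurs in it at least $(\log m)^{O(1)}$ times. Without repetitions not even two coverings can be guaranteed, and earlier methods need a number of repetitions that grows with the number of disks. The same holds for homothets of a convex polygon, for octants and for halfspaces in $\R^3$.

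We also prove a dichotomy for all hereditary families of hypergraphs. Either for every $m$ there is an $m$-uniform member in which any $m$ transversals have a common vertex, or every $m$-uniform member has $m$ transversals such that no vertex is in more than $(\log m)^{O(\log\log m)}$ of them. Every cover-decomposable set falls under the second case.
\end{abstract}

\medskip

\section{Introduction}
Let $\cal P$ be a finite collection of sets, in which a set may occur several times. It is an {\em $m$-fold covering} of a set $X$ if each point of $X$ lies in at least $m$ of its members, counted with multiplicity. For $m=1$ we speak of a {\em covering}. To $\cal P$ and $X$ belongs a hypergraph on the vertex set $\cal P$, which has for each point of $X$ an edge formed by the members containing that point. The coverings inside $\cal P$ are its {\em transversals}, the vertex sets that meet every edge.

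\medskip

\noindent{\bf Definition.} The {\em overlap} of a list of vertex sets is the largest number of them that have a common vertex. A family $\F$ of finite hypergraphs is {\em hereditary} if it is closed under deleting edges and under taking traces on subsets of the vertices. A hereditary family is {\em sparse} if there is a constant $a$ such that every member on $n$ vertices has at most $an$ edges of size two.

\medskip

A decomposition into $k$ coverings amounts to $k$ transversals of overlap $1$. Likewise, $k$ transversals of overlap at most $q$ amount to a decomposition of the covering in which every member is taken $q$ times. We write $\log$ for the binary logarithm.

Our first main result is

\begin{thm}\label{geothm} There are constants $c,C>0$ such that the following holds for all $m\ge2$. If every member of a finite $m$-fold covering of a planar set by disks occurs at least $C(\log m)^C$ times, then the covering can be decomposed into at least $cm$ coverings.

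The same is true for coverings by homothets of a given convex polygon, and for coverings of subsets of $\R^3$ by halfspaces or by translates of an octant.
\end{thm}

The number of coverings is best possible up to the value of $c$. The second main result uses no geometry. Recall that a coloring is {\em proper} if no edge is monochromatic.

\begin{thm}\label{genthm} Let $\F$ be a hereditary family, and suppose that for some $h,r\ge2$ all its $h$-uniform members have a proper $r$-coloring. Then there is a constant $C$ such that for all $4\le m\le M$, every member of $\F$ whose edges have between $m$ and $M$ vertices has $m$ transversals of overlap at most
\[(\log M)^{C\log\log m}.\]
If $\F$ is sparse, then every member whose edges have at least $m$ vertices has $m$ transversals of overlap at most $(\log m)^{C\log\log m}$.
\end{thm}

Let $q_\F(m)$ be the least $q$ such that every $m$-uniform member of $\F$ has $m$ transversals of overlap at most $q$. Trivially $q_\F(m)\le m$. If $q_\F(h)<h$ for a single $h\ge 2$, then we can color each vertex of an $h$-uniform member by the index of a transversal that avoids it, and this is a proper $h$-coloring. So Theorem \ref{genthm} gives

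\begin{cor} For every hereditary family $\F$, either $q_\F(m)=m$ for all $m\ge2$, or $q_\F(m)\le(\log m)^{O(\log\log m)}$.
\end{cor}

Theorems \ref{geothm} and \ref{genthm} are proved in Sections 2 and 3. Before that, we summarize the earlier work. A full account is in the survey \cite{survey}.

Pach \cite{P80} asked whether every sufficiently thick covering by unit disks splits into two coverings. The answer is negative \cite{PP}, and it is also negative for homothets of a convex polygon with at least four sides \cite{Kov}. Hence some repetition is necessary in Theorem \ref{geothm}. On the positive side, $O(k)$-fold coverings by translates of a convex polygon split into $k$ coverings \cite{GV}. Keszegh and P\'alv\"olgyi \cite{KP14} showed that $12^{2^k}$-fold coverings by octants split into $k$ coverings, and this bound was lowered to $O(k^{5.09})$ in \cite{CKMU,KP15}.

The central conjecture of the area, discussed in \cite{KP14,survey}, is that the dependence is always linear: if in a hereditary family all hypergraphs with large enough edges have two disjoint transversals, then edges of size $O(k)$ guarantee $k$ disjoint transversals. Theorem \ref{genthm} proves this for uniform hypergraphs with disjointness relaxed to overlap $k^{o(1)}$, and under a weaker assumption. We do not prove the conjecture itself.

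The closest earlier results are fractional. Building on the quasi-uniform sampling of Varadarajan \cite{V10}, Chan, Grant, K\"onemann and Sharpe \cite{CGKS} showed that an $m$-fold covering by disks contains a random covering that uses each disk with probability $O(1/m)$. Very recently P\'alv\"olgyi \cite{Pal} bounded the integrality gap of weighted transversals under the hypothesis of the conjecture, which by duality gives such a random transversal there too. Taking independent samples, one obtains $\Omega(qm)$ transversals of overlap at most $q$ once $q\ge C\log n$, where $n$ is the number of vertices. This says nothing when $m$ is fixed and $n$ is large, which is the case that matters for cover-decomposition. Our bounds do not depend on $n$.

We prove Theorem \ref{geothm} in an abstract form. Call $\F$ {\em semi-algebraic} if there is a fixed semi-algebraic set $\Gamma\subset\R^{d_1}\times\R^{d_2}$ such that the vertices and edges of each member can be mapped to points of $\R^{d_1}$ and $\R^{d_2}$ so that a vertex lies in an edge exactly when the corresponding pair lies in $\Gamma$.

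\begin{thm}\label{absthm} For every sparse semi-algebraic family $\F$ there are $c,C>0$ such that for all integers $m\ge2$ and $q\ge C(\log m)^C$, every member of $\F$ whose edges have at least $m$ vertices has at least $cqm$ transversals of overlap at most $q$.
\end{thm}

The families of Theorem \ref{geothm} are semi-algebraic, and they are known to be sparse. Indeed, halfspaces cut off $O(n)$ pairs from $n$ points in $\R^3$ \cite{CS}. By duality and lifting, this takes care of coverings by halfspaces and by disks, and also of points with respect to disks. For octants, for homothets of a convex body and for pseudo-disks, the edges of size two form a planar graph \cite{CK,KP14,Kes}. (General position may be assumed, since a suitable small perturbation destroys no edge.) In particular, the last part of Theorem \ref{genthm} applies to pseudo-disks.

\section{Proof of Theorem 1}
We build the transversals in rounds. In each round, every vertex lists the transversals that still fail near it and joins a few of them. The heart of the proof is that these lists shrink geometrically at {\em every} vertex, and not only on average. The main lemma is stated in a form that also serves Theorem \ref{genthm}.

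\subsection{Definitions and Notations}
Throughout, $K\ge2$ is the number of sets to be constructed. We call the elements of $[K]=\{1,\dots,K\}$ {\em colors}, and we put $R=\lfloor\log K\rfloor+1$. We use three known facts.

\begin{itemize}
\item[(F1)] (Packing lemma \cite{Hau}.) Let a hypergraph have VC-dimension at most $d$, let $N$ be a set of at most $n$ vertices, and let $0<\delta\le n$. Then the edges can be split into at most $(2n/\delta)^{C(d)}$ classes so that two edges of the same class differ in at most $\delta$ vertices of $N$.
\item[(F2)] (Dual shatter function, see \cite[Chapter 10]{Mat}.) If $f_j$, $j\in J$, are at most $K$ edges of such a hypergraph, then the set $\{j\in J: x\in f_j\}$ takes at most $(K+1)^{2^{d+1}}$ values as $x$ runs over the vertices.
\item[(F3)] (Alon, Pach, Pinchasi, Radoi\v ci\'c and Sharir \cite{APPRS}.) For every semi-algebraic $\Gamma\subset\R^{d_1}\times\R^{d_2}$ there is a $c>0$ such that any finite multisets $A\subset\R^{d_1}$ and $B\subset\R^{d_2}$ contain $A'$ and $B'$ with $|A'|\ge c|A|$ and $|B'|\ge c|B|$ for which $A'\times B'$ is contained in $\Gamma$ or is disjoint from it.
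\end{itemize}

Let $0<c\le1$. We say that a hypergraph is {\em $(c,\pi)$-homogeneous} if it has the following property. Let $W$ be a nonempty set of vertices, let $\emptyset\ne J\subset[K]$, and let $f_j$, $j\in J$, be edges each of which misses at most $c|W|/2$ vertices of $W$. Then to at least $c|W|$ vertices $x\in W$ we can assign sets $P(x)\subset J$, with at most $\pi$ different sets among them, such that
\[|P(x)|\ge c|J|\qquad\text{and}\qquad x\in f_j\ \text{ for all } j\in P(x).\]

\begin{claim}\label{homog} A hypergraph of VC-dimension at most $d$ is $(\frac12,(K+1)^{2^{d+1}})$-homogeneous. The members of a semi-algebraic family are $(c,1)$-homogeneous, where $c$ depends only on the family.
\end{claim}

\begin{proof} For the first statement take $P(x)=\{j\in J:x\in f_j\}$. Each $f_j$ misses at most a quarter of $W$, so $|P(x)|\ge|J|/2$ for at least half of the vertices $x\in W$. Now use (F2). For the second statement apply (F3) to $W$ and $(f_j)_{j\in J}$. No $f_j$ misses $c|W|$ vertices of $W$, so the product that we obtain is contained in $\Gamma$.
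\end{proof}

A {\em ladder} with parameters $(w,\Lambda,\ell,Q)$, where $w>0$, $\Lambda\ge2$ and $\ell,Q\ge1$, consists of the following data.
\begin{itemize}
\item[(L1)] Every edge $e$ has subsets $W_1(e),\dots,W_{R+1}(e)$, its {\em rungs}, with $|W_i(e)|\ge w/i^2$.
\item[(L2)] Every vertex $v$ has a set $N(v)$ of at most $\Lambda w$ vertices. If $v\in W_{i'}(e)$ and $i<i'$, then $W_i(e)\subset N(v)$.
\item[(L3)] Every vertex $v$ has a {\em label} $\lambda(v)\in[Q]$. No label occurs more than $\ell$ times in a rung.
\end{itemize}

For sparse families, a ladder comes from a standard degeneracy argument, as in \cite{ACCLS,V10}.

\begin{claim}\label{sparseladder} Let $\F$ be sparse with constant $a\ge1$. Then its members have VC-dimension at most $2a+1$. If all edges of a member have at least $m\ge2R+2$ vertices, then it has a ladder with parameters $(m/4,\,24a,\,1,\,\lfloor6am\rfloor+1)$.
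\end{claim}

\begin{proof} A shattered set of size $x$ satisfies $\binom x2\le ax$, which gives the first statement.

For a set $U$ of vertices, let $G_U$ be the graph that joins two vertices of $U$ if they lie in a common edge $e$ with $|e\cap U|\le m$. Following \cite{CS}, keep each vertex of $U$ independently with probability $1/m$. A given edge of $G_U$ becomes an edge of the trace with probability at least $m^{-2}(1-1/m)^{m-2}\ge1/(3m^2)$. Thus $G_U$ has at most $3am|U|$ edges, and it has a vertex $v$ of degree at most $6am$.

We order the vertices from the end. If $U$ is the set of vertices not yet placed, we make such a $v$ the last element of $U$, and we let $N(v)$ be its neighborhood in $G_U$. If $v$ is among the first $m$ vertices of an edge, then all earlier vertices of that edge are in $N(v)$. Label the vertices greedily, so that $\lambda(v)$ differs from all labels in $N(v)$. As rungs take consecutive pieces of sizes $\lceil m/(4i^2)\rceil$ from the beginning of each edge. Their total size is at most $m/2+R+1\le m$.
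\end{proof}

The labels stand in for random choices, by means of the following family of maps. It is a variant of the usual random construction of dispersers.

\begin{claim}\label{hash} Let $1\le p\le K$ and $Q\ge1$ be integers, and let $b>0$. Then there is an integer $B\ge1$ with
\[\frac1B\le\frac{4\ln(QK)}p+\frac{6\ln(3K/p)}b,\]
and there are maps $\varphi_1,\dots,\varphi_Q:[K]\to[B]$, such that for every $P\subset[K]$ with $|P|\ge p$, fewer than $b$ indices $\lambda$ have $\varphi_\lambda(P)\ne[B]$.
\end{claim}

\begin{proof} Put $y=2\ln(QK)+3p\ln(3K/p)/b$, so that we need $1/B\le2y/p$. If $p<y$, take $B=1$. Otherwise take $B=\lfloor p/y\rfloor$ and choose the maps independently and uniformly at random. For a given $P$ of size $p$, we have $\varphi_\lambda(P)\ne[B]$ with probability at most $B\exp(-p/B)\le K\exp(-y)$. The probability that this happens for at least $b$ indices is at most
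\[(QK\exp(-y))^{\lceil b\rceil}\le\exp(-yb/2)<(3K/p)^{-p}.\]
There are at most $(3K/p)^p$ sets $P$ of size $p$, so a good choice exists.
\end{proof}

\subsection{The Proof}
Making the later vertices of an edge responsible for repairing it is an idea from quasi-uniform sampling \cite{V10}. There, the work of a vertex is small in expectation. The next lemma bounds it for all vertices simultaneously.

\begin{lem}\label{main} Suppose that a $(c,\pi)$-homogeneous hypergraph of VC-dimension at most $d$ has a ladder with parameters $(w,\Lambda,\ell,Q)$. Then there are vertex sets $T_1,\dots,T_K$, each containing at least
\[\tau=\frac{cw}{2R^2K}\]
vertices of every edge, whose overlap is at most
\[C\left((\Lambda R)^C\log(QK)+\frac{K\pi\ell}{w}\log\Lambda\right).\]
Here $C$ depends only on $c$ and $d$. As $\tau>0$, the sets $T_j$ are transversals.
\end{lem}

\begin{proof} For $0\le i\le R$ put $\rho_i=cw/(2(i+1)^2)$. Then $\rho_{i-1}-\rho_i\ge cw/(4i^3)$. For $1\le i\le R$ put
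\[t_i=\left(\frac{8\Lambda i^3}c\right)^{C(d)},\qquad p_i=\left\lceil\frac{cK}{2^it_i}\right\rceil,\qquad b_i=\frac{cw}{2\pi\ell i^2},\]
with $C(d)$ from (F1). Let $B_i$ and $\varphi_{i,1},\dots,\varphi_{i,Q}$ be given by Claim \ref{hash} for $p_i$ and $b_i$.

The sets $T_j$ start empty and grow in rounds $1,\dots,R$. ``After round $0$'' refers to the initial state. An edge $f$ is {\em poor in $j$} as long as $|T_j\cap f|<\tau$. For $0\le i\le R$, the {\em list} $L_i(v)$ of a vertex $v$ consists of the colors $j$ that have a {\em witness}, that is, a pair of edges $(e,f)$ such that
\begin{itemize}
\item $v\in W_{i+1}(e)$,
\item $f$ misses at most $\rho_i$ vertices of $W_1(e)\cup\dots\cup W_i(e)$, and
\item $f$ is poor in $j$ after round $i$.
\end{itemize}
In round $i$, each vertex $v$ splits $L_{i-1}(v)$ into $B_i$ parts, possibly empty, according to the value of $\varphi_{i,\lambda(v)}$. It chooses a smallest part and joins $T_j$ for every color $j$ in that part.

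We claim that for all $v$ and all $0\le i\le R$,
\begin{equation}\label{lists} |L_i(v)|\le K/2^i.\end{equation}
This is clear for $i=0$. Suppose that it fails for some $v$ and some $i\ge1$, and fix a witness $(e_j,f_j)$ for each $j\in L_i(v)$. By (F1), there is a set $J\subset L_i(v)$ with $|J|\ge K/(2^it_i)$ such that any two of the edges $f_j$, $j\in J$, differ in at most $cw/(4i^3)$ vertices of $N(v)$.

Pick $j_0\in J$ and write $e=e_{j_0}$ and $W=W_i(e)$. By (L2), the first $i$ rungs of $e$ lie in $N(v)$. Hence every $f_j$ with $j\in J$ misses at most $\rho_i+cw/(4i^3)\le\rho_{i-1}$ vertices of their union. Since $T_j$ only grows, $f_j$ was also poor in $j$ after round $i-1$. Thus the pairs $(e,f_j)$ witness that
\begin{equation}\label{inlist} J\subset L_{i-1}(x)\qquad\text{for every }x\in W.\end{equation}

Moreover, $\rho_{i-1}\le c|W|/2$, so homogeneity applies to $W$ and $(f_j)_{j\in J}$. It gives sets $P(x)\subset J$ for at least $cw/i^2$ vertices $x\in W$. They have size at least $p_i$, and there are at most $\pi$ different ones. For each of these sets, fewer than $b_i$ labels fail to map it onto $[B_i]$, and each label occurs at most $\ell$ times in $W$. Therefore at least
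\[\frac{cw}{i^2}-\pi b_i\ell=\frac{cw}{2i^2}\ge K\tau\]
vertices $x$ satisfy $\varphi_{i,\lambda(x)}(P(x))=[B_i]$. By (\ref{inlist}), whichever part such an $x$ chose in round $i$, that part contains a color $j\in P(x)$. For this color $x\in T_j\cap f_j$. It follows that $\sum_{j\in J}|T_j\cap f_j|\ge K\tau$ after round $i$. But every $f_j$ is poor in $j$ at that time. This contradiction proves (\ref{lists}).

Since $2^R>K$, all the lists $L_R(v)$ are empty. If an edge $e$ were poor in $j$ at the end, then $(e,e)$ would witness $j\in L_R(v)$ for any $v\in W_{R+1}(e)$. So $|T_j\cap e|\ge\tau$ for all $j$ and $e$.

Finally, by (\ref{lists}) and Claim \ref{hash}, the number of sets that a vertex joins in round $i$ is at most
\[\frac{K}{2^{i-1}B_i}\le\frac{8t_i}c\ln(QK)+\frac{24K\pi\ell}{cw}\cdot\frac{i^2}{2^i}\ln\frac{3\cdot2^it_i}c.\]
The last logarithm is $O(i+\log\Lambda)$. Summing over $1\le i\le R$ gives the stated overlap.
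\end{proof}

\begin{proof}[Proof of Theorem \ref{absthm}] We may assume that $m$ is large, as otherwise $q$ copies of the whole vertex set will do. By Claims \ref{homog} and \ref{sparseladder} and Lemma \ref{main}, there is a constant $A\ge1$ such that for all $2\le K\le m^2$ we can find $K$ transversals of overlap at most $A((\log m)^A+K/m)$. Put $q_0=\lceil(\log m)^A\rceil$ and $K=q_0m$. The overlap is then at most $2Aq_0$. If $q\ge2Aq_0$, take each of these transversals $\lfloor q/(2Aq_0)\rfloor$ times. This gives at least $qm/(4A)$ transversals of overlap at most $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geothm}] Let $q=\lceil C(\log m)^C\rceil$, with $C$ from Theorem \ref{absthm}. Every set occurs at least $q$ times. If $m\le2q$, we get $q\ge m/2$ coverings by putting a copy of every set into each. Otherwise, group the copies of each set into as many batches of size $q$ as possible. This uses at least half of the copies, so every point is covered by at least $m'=\lceil m/(2q)\rceil\ge2$ batches. Apply Theorem \ref{absthm} with the batches as vertices. We obtain at least $cqm'\ge cm/2$ coverings that use each batch at most $q$ times, so each use can be served by a different copy. The unused copies are distributed arbitrarily.
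\end{proof}

\section{Proof of Theorem 2}
In this section $\F$, $h$ and $r$ are as in Theorem \ref{genthm}, and all constants depend only on them. The members of $\F$ have VC-dimension at most $d=r(h-1)$, because the complete $h$-uniform hypergraph on $d+1$ vertices has no proper $r$-coloring. So they are $(\frac12,\pi)$-homogeneous with $\pi=(K+1)^{2^{d+1}}$. What is missing is a ladder. Claim \ref{sparseladder} does not apply, since $\F$ need not be sparse: consider complete bipartite graphs.

\subsection{From Colorings to Ladders}
We first replace the graphs $G_U$ by a graph obtained from colorability alone. The statement is in the spirit of the container method \cite{BMS,ST}. As in \cite{Pal}, we apply the hypothesis to a random set of vertices and go through the vertices in order of weight.

\begin{lem}\label{graph} There are constants $\beta\in(0,1)$ and $C$ with the following property. Let $C\le s\le n$, and let all edges of $H\in\F$ have at most $n$ vertices. Then there are a graph $G$ on the vertex set of $H$ and an ordering of this set such that
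\begin{itemize}
\item[(i)] every vertex has at most $C(n/s)^{2h}s$ earlier neighbors in $G$, and
\item[(ii)] any $s$ vertices of an edge of $H$ span at least $\beta s^2$ edges of $G$.
\end{itemize}
\end{lem}

\begin{proof} Define
\[A=(3r)^4,\qquad\alpha_0=\frac1{4Ar},\qquad\alpha_{i+1}=\frac{\alpha_i^2}4,\qquad\alpha=\alpha_{h-1},\]
\[p=\frac{\alpha}{2(2r)^hn},\qquad\rho=\frac p{2r},\qquad\sigma=\rho s\le1,\qquad D=\left(\frac{15}{\alpha\sigma^h}\right)^2.\]
We assume that $s\ge2/\alpha$. Let $\cal S$ be the collection of all $s$-element subsets of edges of $H$; we may suppose that it is not empty.

Let $\mu$ be any probability distribution on $\cal S$. Write $\mu_v$ for the probability that $v\in S$, and $\mu_{uv}$ for the probability that $u,v\in S$. Then $\sum_v\mu_v=s$ and $\sum_u\mu_{uv}\le s\mu_v$. Order the vertices so that $\mu_v$ is non-increasing. Call a pair $u<v$ {\em close} if $\mu_{uv}>\mu_v/D$. Each $v$ is the later member of at most $Ds$ close pairs. In the first three steps we prove that
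\begin{equation}\label{close}\sum_{u<v\ \mathrm{close}}\mu_{uv}>\frac{\alpha s^2}6.\end{equation}
Suppose, for a contradiction, that this is false.

\medskip\noindent{\em Step 1: a monochromatic random set.}
Let $X$ contain each vertex independently with probability $p$. For each outcome $X$, fix an $r$-coloring of $X$ in which no trace $e\cap X$ of size exactly $h$ is monochromatic. Let $Y_v\in[r]$ be the color of $v$ if $v\in X$, and let $Y_v=0$ otherwise. Put
\[z_v^j=\Pr[\,Y_v=j\mid Y_u,\ u<v\,],\qquad z_v=\sum_{j=1}^rz_v^j,\qquad y_v=z_v/p.\]
Then $\E y_v=1$.

Let $\eta(x)=-x\ln x$, and let $U$ be an initial segment of the order. The variables $Y_v$, $v\in U$, determine $X\cap U$, so their joint entropy is at least $|U|(\eta(p)+\eta(1-p))$. On the other hand, $\eta$ is concave, so the entropy of $Y_v$ given the earlier variables is at most
\[\E[\eta(z_v)+z_v\ln r+\eta(1-z_v)]\le\eta(p)-p\,\E[y_v\ln y_v]+p\ln r+\eta(1-p).\]
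By the chain rule, $\sum_{v\in U}\E[y_v\ln y_v]\le|U|\ln r$. The non-increasing function $v\mapsto\mu_v$ is a nonnegative combination of indicators of initial segments, and so
\[\sum_v\mu_v\,\E[y_v\ln y_v]\le s\ln r.\]
For every $y\ge0$ we have
\[y\le\frac12+A\cdot\mathbf 1[y\ge1/2]+\frac{y\ln y+1}{\ln A}.\]
Since $\ln A\ge4(\ln r+1)$, averaging gives $\sum_v\mu_v\Pr[y_v\ge1/2]\ge s/(4A)$. If $y_v\ge1/2$, then $z_v^j\ge\rho$ for some $j$. Hence we can fix a color $j$ such that the variables $a_v=\mathbf 1[z_v^j\ge\rho]$ satisfy
\begin{equation}\label{start}\sum_v\mu_v\,\E a_v\ge\alpha_0s.\end{equation}

If $a_v=1$ and $Y_v=j$, put $v$ into a set $I$ with probability $\rho/z_v^j$, using fresh randomness. Let $\xi_v=\mathbf 1[v\in I]$. The set $I$ is a monochromatic subset of $X$. By the {\em past} of $v$ we mean the variables $Y_u$ and $\xi_u$ with $u<v$. The past of $v$ determines $a_v$, and
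\[\E[\,\xi_v\mid\text{past of }v\,]=\rho a_v.\]

\medskip\noindent{\em Step 2: counting subsets of $I$.}
For $v\in S\in\cal S$, let $Z_i(S,v)$ be the number of $i$-element subsets of $I\cap S$ that lie entirely before $v$. It is determined by the past of $v$. We have
\[\E Z_i(S,v)\le\sigma^i,\qquad\E Z_i(S,v)^2\le\E\,4^{|I\cap S|}\le(1+3\rho)^s\le25.\]
Define
\[\phi_i=\frac1{s\sigma^i}\,\E\sum_S\mu(S)\sum_{v\in S}a_vZ_i(S,v)\le1.\]
We show by induction that $\phi_i\ge\alpha_i$ for $0\le i\le h-1$. The case $i=0$ is (\ref{start}).

Let $i\le h-2$, and write $Z_{uv}=\sum_{S\ni u,v}\mu(S)Z_i(S,u)$ for $u<v$. Since $Z_{i+1}(S,v)=\sum_{u\in S,\,u<v}\xi_uZ_i(S,u)$, we get
\begin{equation}\label{split}
s\sigma^{i+1}\phi_{i+1}=\rho\,\E\sum_{u<v}a_ua_vZ_{uv}+\E\sum_{u<v}a_v(\xi_u-\rho a_u)Z_{uv}.
\end{equation}

Consider the first sum. For an $i$-element set $T\subset I\cap S$, let $x(S,T)$ be the number of vertices $v\in S$ that come after all of $T$ and have $a_v=1$. Summing over $T$, averaging over $S$ and taking expectations, the quantity $1$ gives at most $\sigma^i$, the quantity $x(S,T)$ gives $s\sigma^i\phi_i$, and $\binom{x(S,T)}2$ gives $\E\sum_{u<v}a_ua_vZ_{uv}$. By the Cauchy--Schwarz inequality, the first term on the right of (\ref{split}) is therefore at least
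\[\frac\rho2\left(s^2\sigma^i\phi_i^2-s\sigma^i\phi_i\right)\ge s\sigma^{i+1}\left(\frac{\phi_i^2}2-\frac\alpha3\right).\]

In the second sum, a close pair contributes at most $2\rho\,\E Z_{uv}\le2\rho\sigma^i\mu_{uv}$ in absolute value. As (\ref{close}) is assumed to fail, all close pairs together contribute at most $s\sigma^{i+1}\alpha/3$.

For the other pairs fix $v$, and let $\Sigma_v$ be the sum of $(\xi_u-\rho a_u)Z_{uv}$ over those $u<v$ that are not close to $v$. Its terms are martingale differences, and $\E Z_{uv}^2\le25\mu_{uv}^2$. So
\[\E\Sigma_v^2\le25\rho\sum_{u<v\ \text{not close}}\mu_{uv}^2\le25\rho\cdot\frac{\mu_v}D\cdot s\mu_v\le\frac{25\mu_v^2}D.\]
Thus these pairs contribute at most $\sum_v\E|\Sigma_v|\le5s/\sqrt D\le s\sigma^{i+1}\alpha/3$ in absolute value. Altogether $\phi_{i+1}\ge\alpha_i^2/2-\alpha\ge\alpha_{i+1}$, which completes the induction.

\medskip\noindent{\em Step 3: the contradiction.}
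Choose $S$ according to $\mu$, independently of everything else. The number of $h$-element subsets $T$ of $I\cap S$ is $\sum_{v\in S}\xi_vZ_{h-1}(S,v)$, and its expectation is $\sigma^h\phi_{h-1}\ge\alpha\sigma^h$. Fix an edge $e_S\supset S$ for each $S$. Every such $T$ is monochromatic, so $e_S$ must contain a vertex of $X$ outside $T$. Hence the same expectation is at most $s^hp^h\cdot np=\alpha\sigma^h/2$. This contradiction proves (\ref{close}).

\medskip\noindent{\em Step 4: one graph for all sets.}
Direct each close pair from its later to its earlier vertex. We have shown that for every $\mu$ there is a digraph with out-degrees at most $Ds$ in which a $\mu$-random set spans more than $\alpha s^2/6$ arcs on average. By the minimax theorem, there is a random digraph with out-degrees at most $Ds$ in which every $S\in\cal S$ spans at least $\alpha s^2/6$ arcs on average.

Keep the arcs that appear with probability at least $\alpha/12$. The out-degrees are now at most $12Ds/\alpha$, and every $S$ spans at least $\alpha s^2/12$ kept arcs. The underlying graph $G$ satisfies (ii) with $\beta=\alpha/24$. Each of its subgraphs has a vertex of degree at most $24Ds/\alpha=O((n/s)^{2h}s)$, which gives an ordering as in (i).
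\end{proof}

\begin{claim}\label{genladder} There is a constant $C$ such that if $n\ge K^C$ and all edges of $H\in\F$ have between $n/2$ and $n$ vertices, then $H$ has a ladder with
\[w\ge n/R^C,\qquad\Lambda\le R^C,\qquad\ell\le w/(K\pi),\qquad Q\le K^C.\]
\end{claim}

\begin{proof} Note that $2\le R\le K$. Put
\[g=\lceil1/\beta\rceil,\qquad\delta=\beta/4,\qquad\theta=\frac\delta{24(R+1)},\qquad n_0=\left(\frac\theta2\right)^g\frac n2.\]
Apply Lemma \ref{graph} with $s=g\lfloor n_0\rfloor$. In the resulting ordered graph $G$, every vertex has at most $\Delta=R^{O(1)}n$ earlier neighbors. Call a pair of disjoint vertex sets $A,B$ {\em thin} if fewer than $\delta|A||B|$ edges of $G$ join them.

First we show, by the argument of \cite{GRR}, that every edge $e$ of $H$ has a subset $U$ with $|U|\ge n_0$ that contains no thin pair with $|A|,|B|\ge\theta|U|$. Suppose not, and let $U_0=e$. For $j=1,\dots,g$, take a thin pair $A_j,B_j\subset U_{j-1}$ with both sizes at least $\theta|U_{j-1}|$. Let $U_j$ consist of the vertices of $B_j$ that have at most $2\delta|A_j|$ neighbors in $A_j$. Then $|U_j|\ge\theta|U_{j-1}|/2$, so all $g$ steps can be made. The sets $A_1,\dots,A_g$ are disjoint, each has at least $n_0$ elements, and the edge density between any two of them is at most $2\delta$. Choose $\lfloor n_0\rfloor$ random vertices from each. These $s$ vertices span on average at most $s^2/(2g)+\delta s^2<\beta s^2$ edges, which contradicts (ii).

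Now take such a set $U\subset e$, and let $b=\lfloor|U|/(3R+3)\rfloor$. Then $b\ge b_0:=n_0/(6R+6)$ and $\theta|U|\le\delta b/4$. Following the order of $G$, cut from $U$ consecutive blocks
\[U_1^-,\,U_1^0,\,U_1^+,\ \dots,\ U_{R+1}^-,\,U_{R+1}^0,\,U_{R+1}^+\]
of size $b$. Let $W_i(e)$ consist of the vertices of $U_i^0$ that have at least $\delta b$ neighbors in each of $U_i^-$ and $U_i^+$. Fewer than $\theta|U|\le b/4$ vertices violate each of the two conditions, as otherwise we would have a forbidden thin pair. So (L1) holds with $w=b_0/2$.

Let $u\in W_i(e)$ and $v\in W_{i'}(e)$, where $i<i'$. The neighborhood of $u$ in $U_i^+$ and the neighborhood of $v$ in $U_{i'}^-$ have size at least $\delta b\ge\theta|U|$, so they do not form a thin pair. Hence $G$ has at least $\delta^3b_0^2$ increasing paths with three edges from $u$ to $v$. Define $N(v)$ as the set of all vertices from which there are this many such paths to $v$. At most $\Delta^3$ increasing paths with three edges end in $v$, so $|N(v)|\le\Delta^3/(\delta^3b_0^2)\le R^{O(1)}w$. This gives (L2).

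For (L3), apply Lemma \ref{graph} again, now with $s=\ell=\lfloor w/(K\pi)\rfloor$. This is allowed if $C$ is large enough. In the new ordered graph, every vertex has at most $\Delta'=K^{O(1)}\ell$ earlier neighbors. Put $Q=\lfloor\Delta'/(\beta\ell)\rfloor+1$, and give each vertex in turn a label that is least frequent among its earlier neighbors. Then $\ell$ vertices with the same label span at most $\ell\Delta'/Q<\beta\ell^2$ edges. By (ii), they cannot lie in one edge of $H$.
\end{proof}

\subsection{The Proof}
Since $\pi$ is now a power of $K$, Lemma \ref{main} is only useful when $K$ is a small power of the edge size. We therefore iterate it.

Let $L=\lceil(\log M)^{C_2}\rceil$, or $L=\lceil(\log m)^{C_2}\rceil$ in the sparse case. For suitable constants $C_1,C_2\ge2$, the following holds.

\medskip

\noindent$(*)$ {\em Let $K^{C_1}\le x\le m$. Suppose that all edges of $H\in\F$ have at least $x$ vertices and, except in the sparse case, at most $M$ vertices. Then there are $K$ vertex sets of overlap at most $L$, each containing at least $x/(KL)$ vertices of every edge.}

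\medskip

In the sparse case, this follows from Lemma \ref{main} with the ladder of Claim \ref{sparseladder} for edge size $\lceil x\rceil$, because $K\pi\le x/4$ when $C_1$ is large. In the general case, divide the edges into at most $\log M+2$ groups, where a group has its sizes in $(n/2,n]$ for a power of two $n\ge x$. For each group, Claim \ref{genladder} and Lemma \ref{main} give $K$ sets of overlap $R^{O(1)}$, each containing at least $n/(KR^{O(1)})$ vertices of every edge of the group. For each $j\in[K]$, take the union of the $j$-th sets of all groups. This proves $(*)$.

Now let $H$ be as in Theorem \ref{genthm}. Put $x_0=m$, and as long as $x_i\ge L^{C_1}$, put
\[K_i=\lfloor x_i^{1/C_1}\rfloor\ge2,\qquad x_{i+1}=\frac{x_i}{K_iL}.\]
Then $1\le x_{i+1}\le x_i^{1-1/C_1}$. So the sequence stops at some $t=O(\log\log m)$, with $1\le x_t<L^{C_1}$.

Start with the list that consists of the whole vertex set. In step $i=0,\dots,t-1$, apply $(*)$ with $x_i$ and $K_i$ to the trace of $H$ on each set of the current list, and replace that set by the $K_i$ subsets obtained. At the end we have
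\[K_0\cdots K_{t-1}=\frac m{x_tL^t}\ge\frac m{L^{t+C_1}}\]
sets of overlap at most $L^t$. Each contains at least $x_t\ge1$ vertices of every edge. Taking each of them $\lceil L^{t+C_1}\rceil$ times, we get at least $m$ transversals of overlap $L^{O(\log\log m)}$. Theorem \ref{genthm} follows.

\section{Remarks and open problems}
Theorem \ref{absthm} can be read as a statement on the sensor cover problem, see \cite{GV}. Suppose that sensors with unit batteries and circular ranges cover a region $m$ times. Then the region can be monitored for time $\Omega(m)$ by a schedule that switches on each sensor only $(\log m)^{O(1)}$ times, however many sensors there are.

Our method does not reach bounded overlap, because a vertex may have to join a new set in each of the $R$ rounds of Lemma \ref{main}. Overlap $1$ is impossible for coverings by disks \cite{PP}. For points with respect to disks, three transversals may be forced to have a common point \cite{DP}, so Theorem \ref{absthm} fails for $q=2$. We know of no lower bound that grows with $m$.

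\begin{problem} Is there an absolute constant $q$ such that every finite $m$-fold covering by disks in which each disk occurs at least $q$ times can be decomposed into $\Omega(m)$ coverings?
\end{problem}

For families that are not sparse, the bound of Theorem \ref{genthm} depends on the size $M$ of the largest edge. The reason is that edges of very different sizes receive separate ladders.

\begin{problem} Suppose that all members of a hereditary family whose edges have at least $h$ vertices have a proper $r$-coloring. Does every member whose edges have at least $m$ vertices have $m$ transversals of overlap $m^{o(1)}$?
\end{problem}

\end{document}
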